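\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Scalar-flat K\"ahler metrics on blow-ups of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

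\begin{abstract}
Let $X$ be the blow-up of $\P^2$ at $m$ distinct points. Suppose that $m\le10$, or $m\ge550$, or some nine of the points are in almost general position. We prove that $X$ has a scalar-flat K\"ahler metric \emph{if and only if} it has a scalar-flat Hermitian metric, that is, if and only if $K_X^{-1}$ is not pseudo-effective. For $m\ge550$ the only exceptional sets are those contained in a cubic and those contained in the union of a line and the six vertices of a complete quadrilateral.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The following problem appears in Yau's list \cite[Problem~41]{Yau82}.

\begin{problem}\label{problem}
Which compact complex surfaces carry K\"ahler metrics of zero scalar curvature?
\end{problem}

\noindent Such a surface is Ricci-flat, rational or ruled \cite{Yau74}, and the difficulty lies in the non-minimal surfaces. The work of LeBrun \cite{LeB91}, LeBrun--Singer \cite{LS93} and Kim--LeBrun--Pontecorvo \cite{KLP97} shows that every ruled surface acquires a scalar-flat K\"ahler metric after enough suitable points are blown up. For $\P^2$ at least ten points are needed, and Rollin--Singer \cite{RS05} found ten that work. By Dervan's theorem \cite{Der25}, existence then spreads to very general configurations. These results do not decide whether a \emph{given} configuration works. The general Yau--Tian--Donaldson theorems \cite{Li22,BJ25,DZ25,Tru26} turn this question into an infinite family of inequalities in an unknown K\"ahler class. For the analogous problem with positive scalar curvature, see \cite{Bro24,Sha26}.

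The Hermitian version of Problem \ref{problem} was studied by Wang and Yang \cite{WY18}. Their results show that a rational surface has a Hermitian metric of zero Chern scalar curvature exactly when $K_X$ is RC-positive, or equivalently when $K_X^{-1}$ is not pseudo-effective. They found ruled surfaces which have scalar-flat Hermitian metrics but no scalar-flat K\"ahler metrics, and asked for conditions under which the first kind of metric guarantees the second \cite[Question~1.8]{WY18}.

In this paper we treat both questions for the blow-up $X_Z$ of $\P^2$ at a finite set $Z$ of distinct points. Following \cite{Dem80}, a set of at most nine points is said to be in \emph{almost general position} if its blow-up has nef anticanonical bundle. For nine points this means that no four lie on a line, no seven lie on a conic, and no cubic through all nine is singular at one of them. The \emph{Waldschmidt constant} $\widehat\alpha(Z)$ is the infimum of $d/k$ over all plane curves of degree $d$ with multiplicity at least $k\ge1$ at every point of $Z$.

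\begin{theorem}\label{main1}
Let $Z\subset\P^2$ be a finite set containing nine points in almost general position, and let $X=X_Z$. The following statements are equivalent.
\begin{enumerate}
\item $X$ has a scalar-flat K\"ahler metric;
\item $X$ has a scalar-flat Hermitian metric;
\item $K_X^{-1}$ is not pseudo-effective;
\item $\widehat\alpha(Z)>3$.
\end{enumerate}
\end{theorem}

\noindent Nothing is assumed about the remaining points of $Z$. Theorem \ref{criterion} gives a fifth equivalent condition, which is read off from the singular curves attached to the nine points.

For ten points, the hypothesis can be dropped. This identifies all the configurations for which the conclusion of the Rollin--Singer theorem holds.

\begin{theorem}\label{main2}
Let $Z$ be any set of ten distinct points of $\P^2$. Then $X_Z$ has a scalar-flat K\"ahler metric if and only if $\widehat\alpha(Z)>3$.
\end{theorem}

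The hypothesis can also be dropped when there are many points, and then the answer is completely explicit. A \emph{complete quadrilateral} is a set of four lines, no three of them concurrent. Its \emph{vertices} are the six intersection points.

\begin{theorem}\label{main3}
Let $Z$ be any set of at least $550$ distinct points of $\P^2$. Then $X_Z$ has a scalar-flat K\"ahler metric if and only if neither of the following holds:
\begin{enumerate}
\item $Z$ is contained in a cubic curve;
\item $Z$ is contained in the union of a line and the six vertices of a complete quadrilateral.
\end{enumerate}
In these two cases $X_Z$ has no scalar-flat Hermitian metric either.
\end{theorem}

\begin{remark}
The number $550$ has not been optimized. We expect Theorem \ref{main1} to hold for every finite set, but we do not prove this. The sets left open have between $11$ and $549$ points, no nine of which are in almost general position (see Example \ref{open}). We do not classify blow-ups at infinitely near points.
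\end{remark}

The metrics are not obtained by gluing. We verify the divisorial stability of Boucksom--Jonsson \cite{BJ23}, which implies existence by the theorems of Li \cite{Li22} and Chen--Cheng \cite{CC21}. On a surface, the stability invariant is bounded below by an integral along a family of Zariski decompositions. Formulas of this kind are due to Dervan--Legendre \cite{DL23} for one valuation and to Xia \cite{Xia23} for test curves. Estimating such invariants by log canonical divisors goes back to Odaka \cite{Oda12} and Odaka--Sano \cite{OS12}.

The main new point is the choice of the K\"ahler class. We take it close to the anticanonical class of the nine-point blow-up. Then only configurations of curves of Kodaira or $ADE$ type can destabilize. They are controlled by comparing their log canonical thresholds with their degrees in $\P^2$, and this comparison is where the distinctness of the points is used.

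Section \ref{back} collects background material. In Section \ref{paths} we give a sufficient condition for the existence of scalar-flat K\"ahler metrics, and in Section \ref{nef} we verify it on suitable blow-ups. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Section \ref{class}. Section \ref{exs} contains examples.

\section{Background materials}\label{back}

\subsection{Scalar-flat metrics on rational surfaces}
On $X_Z$ we write $H$ for the pull-back of a line and $E_p$ for the exceptional curve over $p\in Z$. The \emph{degree} of a curve $R$ is $H\cdot R$. Since $-K_{X_Z}=3H-\sum E_p$, this class is pseudo-effective if and only if $\widehat\alpha(Z)\le3$. We use two known results.

\begin{theorem}[{\cite[Theorem~1.2]{WY18}, \cite{Yang19}}]\label{WY}
A rational surface $X$ has a scalar-flat Hermitian metric if and only if $-K_X$ is not pseudo-effective.
\end{theorem}

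\begin{theorem}[\cite{KLP97}]\label{KLP}
If a non-minimal compact complex surface has a scalar-flat K\"ahler metric, then so does every blow-up of it.
\end{theorem}

\subsection{Divisorial stability}
Let $X$ be a smooth projective surface. For a prime divisor $T$ over $X$, let $a(T)$ be its log discrepancy. An $\R$-divisor $D$ on $X$, not necessarily effective, is \emph{log canonical} if $\ord_T(D)\le a(T)$ for all $T$. An effective divisor of multiplicity at most one at every point is log canonical.

A \emph{divisorial measure} is a probability measure $\xi=\sum m_i\delta_{v_i}$, where $m_i>0$ and the $v_i=s_i\ord_{T_i}$ are finitely many distinct valuations with $s_i\in\Q_{\ge0}$. The value $s_i=0$ gives the trivial valuation. Let $\pi:Y\to X$ be a smooth model containing all the $T_i$. Given real numbers $c=(c_i)$, put
$$
\ell_T(t)=\max\big(\{0\}\cup\{(t-c_i)/s_i:\ T_i=T,\ s_i>0\}\big).
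$$
Let $c_*$ be the number $c_i$ attached to the trivial valuation if it occurs, and $+\infty$ otherwise. For an ample class $\omega$ and any $b\le\min c_i$, set
$$
S_\omega(c)=b+\frac1{\omega^2}\int_b^{c_*}\vol\Big(\pi^*\omega-\sum_T\ell_T(t)T\Big)\,dt .
$$
The \emph{energy} of $\xi$ is given by
\begin{equation}\label{energy}
\|\xi\|_\omega=\sup_c\Big(S_\omega(c)-\sum m_ic_i\Big);
\end{equation}
see \cite[Section~2]{BJ23} and \cite{MW25}. By \cite{BJ23}, it is positive unless $\xi$ is the Dirac mass at the trivial valuation. As a function of $\omega$ it is of class $C^1$ and homogeneous of degree one. For an ample $\Q$-divisor $L$ one defines
$$
\beta(\xi)=\sum m_is_i\,a(T_i)+\frac{d}{d\eps}\Big|_{\eps=0}\|\xi\|_{L+\eps K_X}.
$$

\begin{theorem}[{\cite[Theorem~D]{BJ23}, \cite{Li22}, \cite{CC21}}]\label{YTD}
Suppose that there is $\delta>0$ with $\beta(\xi)\ge\delta\|\xi\|_L$ for all divisorial measures $\xi$. Then $c_1(L)$ contains a K\"ahler metric of constant scalar curvature.
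\end{theorem}

\subsection{Nine points in almost general position}\label{nine}
Let $Z_0$ be such a set, $X_0=X_{Z_0}$ and $F=-K_{X_0}$. Then $F$ is nef and primitive, $F^2=0$ and $F\cdot H=3$. Call an irreducible curve $R$ \emph{null} if $F\cdot R=0$. By adjunction and the Hodge index theorem, a null curve is either a $(-2)$-curve or a curve of arithmetic genus one proportional to $F$.

A connected component of the union of all null curves has at most nine irreducible components. We attach to it an effective divisor $\Theta$, called its \emph{cycle}. There are two cases (see \cite{Mum69}, \cite[III.3 and V.7]{BHPV04}).
\begin{enumerate}
\item The component is negative definite. Then it is an $ADE$ configuration, and $\Theta$ is its fundamental cycle. The coefficients of $\Theta$ are at most $6$, and $\Theta\cdot R\le0$ for each of its components $R$.
\item The component supports a primitive effective divisor $\Theta$ with $\Theta\cdot R=0$ for all its components. Then $\Theta\sim kF$ for an integer $k=k(\Theta)\ge1$, and $\Theta$ has one of Kodaira's types. We call $\Theta$ an \emph{elliptic cycle}.
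\end{enumerate}
For an elliptic cycle, let $\gamma$ be its log canonical threshold and $w$ the sum of its coefficients. Their values are as follows.
$$
\begin{array}{c|cccccccc}
\text{type}& I_n& II& III& IV& I_n^*& IV^*& III^*& II^*\\ \hline
\gamma&1&5/6&3/4&2/3&1/2&1/3&1/4&1/6\\
w&\le9&1&2&3&2n+6&12&18&30
\end{array}
$$
The cycles in the last four columns have normal crossing support and largest coefficient $1/\gamma$. In all cases $w\le30$. For every cycle, elliptic or not, $\frac16\Theta$ is log canonical.

Because the nine points are distinct, the only curves of degree zero on $X_0$ are the $(-1)$-curves $E_p$, and these are not null. Hence every elliptic cycle satisfies
\begin{equation}\label{degree}
3k=H\cdot\Theta\ge w .
\end{equation}

\section{A sufficient condition for scalar-flat K\"ahler metrics}\label{paths}

In this section $X$ is a smooth projective surface, $K=K_X$, and $L$ is an ample $\Q$-divisor with $K\cdot L=0$. Pull-backs of classes are denoted by the same letters.

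\begin{definition}
A \emph{path} consists of a smooth model $\pi:Y\to X$ and effective $\R$-divisors $N_t$ on $Y$, for $0\le t<\tau<\infty$, such that $N_0=0$, every coefficient of $N_t$ is a convex function of $t$, and $P_t=L-N_t$ is nef and big. We put
$$
\Delta_t=\sum_{T\subset\operatorname{Supp}N_t}a(T)\,T,\qquad f(t)=(K+\Delta_t)\cdot P_t .
$$
We also write $\overline N_t=\pi_*N_t$, $\overline P_t=\pi_*P_t$ and $\Sigma_t=\operatorname{Supp}\overline N_t$.
\end{definition}

\noindent The divisors $N_t$ increase with $t$, and $\overline P_t$ is nef. Moreover $0\le N_t\cdot P_t\le L^2$.

\begin{proposition}\label{sufficient}
Suppose that there is $\delta>0$ such that every path satisfies
\begin{equation}\label{goal}
\int_0^\tau f(t)\,dt\ge\delta\int_0^\tau N_t\cdot P_t\,dt .
\end{equation}
Then $c_1(L)$ contains a scalar-flat K\"ahler metric.
\end{proposition}

\begin{proof}
Let $\xi$ be a nontrivial divisorial measure. For $\omega=L$, the function maximized in \eqref{energy} is continuous and invariant under a common translation of the $c_i$. Also $S_L(c)-\min c_i$ is bounded. So the supremum is attained at some $c$ with $\min c_i=0$.

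Put $D_t=L-\sum\ell_T(t)T$, and let $\tau$ be the supremum of those $t\le c_*$ for which $D_t$ is big. We have $\tau>0$ because $\|\xi\|_L>0$. For $0\le t<\tau$ let $P_t$ be the positive part of the Zariski decomposition of $D_t$, and let $N_t$ be the sum of $\sum\ell_T(t)T$ and the negative part. Then $N_t$ is the smallest divisor $N\ge\sum\ell_T(t)T$ such that $L-N$ is nef. Since the $\ell_T$ are convex, $(N_t)$ is a path. A component $T$ of $N_t$ with $\ell_T(t)=0$ lies in the negative part, so $P_t\cdot T=0$.

The volume function is locally Lipschitz, and its derivative at $D_t$ in the direction $G$ is $2P_t\cdot G$. We use this in three ways.

First, replace $c_i$ by $c_i^\eps=c_i+\eps s_ia(T_i)$ with $\eps>0$. This leaves $c_*$ unchanged and replaces $\ell_T$ by $\max(0,\ell_T-\eps a(T))$. The maximality of $c$ and Fatou's lemma give
$$
\sum m_is_ia(T_i)\ge\liminf_{\eps\to0^+}\frac{S_L(c^\eps)-S_L(c)}{\eps}\ge\frac2{L^2}\int_0^\tau\Delta_t\cdot P_t\,dt .
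$$

Next, for every ample $\omega$ we have
$$
\|\xi\|_\omega\ge\frac1{\omega^2}\int_0^\tau\vol(D_t+\omega-L)\,dt-\sum m_ic_i ,
$$
with equality at $\omega=L$. Take $\omega=L+\eps K$ and let $\eps\to0^+$. Since $\omega^2=L^2+O(\eps^2)$, we obtain
$$
\frac{d}{d\eps}\Big|_{\eps=0}\|\xi\|_{L+\eps K}\ge\frac2{L^2}\int_0^\tau K\cdot P_t\,dt .
$$

Finally, take $\omega=(1-\eps)L$. By homogeneity,
$$
\|\xi\|_L\le\frac2{L^2}\int_0^\tau(L\cdot P_t-P_t^2)\,dt=\frac2{L^2}\int_0^\tau N_t\cdot P_t\,dt .
$$
Together with \eqref{goal}, these three inequalities give $\beta(\xi)\ge\delta\|\xi\|_L$. Theorem \ref{YTD} yields a metric of constant scalar curvature, and the constant is zero because $K\cdot L=0$.
\end{proof}

The following two lemmas are our tools for bounding $f$ from below.

\begin{lemma}\label{boundary}
Let $D$ be a log canonical divisor on $X$ whose positive part is supported on $\Sigma_t$. Then $f(t)\ge(K+D)\cdot\overline P_t$. If in addition $(K+D)\cdot R\le0$ for every component $R$ of $\Sigma_t$, then $f(t)\ge D\cdot L$.
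\end{lemma}

\begin{proof}
A prime divisor $T$ with negative coefficient in $\Delta_t-\pi^*D$ is $\pi$-exceptional and is not a component of $N_t$. For such a divisor, $0\le P_t\cdot T=-N_t\cdot T\le0$. Hence $(\Delta_t-\pi^*D)\cdot P_t\ge0$, which is the first claim. For the second, note that $(K+D)\cdot\overline P_t=D\cdot L-(K+D)\cdot\overline N_t$.
\end{proof}

\begin{lemma}\label{exceptional}
There is $\alpha=\alpha(X,L)>0$ such that $f(t)\ge\alpha N_t\cdot P_t$ whenever $\overline N_t=0$.
\end{lemma}

\begin{proof}
Choose a very ample divisor $M$ and put $\alpha=1/(M\cdot L)$. Since $P_t$ is big, there is an effective $\R$-divisor $\Lambda\equiv L$ on $X$ with $\pi^*\Lambda\ge N_t$. The multiplicities of $\Lambda$ are at most $M\cdot L$, so $\alpha\Lambda$ is log canonical. Thus $\Delta_t\ge\alpha N_t$. If $\overline N_t=0$, then $K\cdot P_t=K\cdot L=0$, and the claim follows.
\end{proof}

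\section{Blow-ups of surfaces with nef anticanonical bundle}\label{nef}

We keep the notation of Section \ref{nine}. Points of $\P^2\setminus Z_0$ are regarded as points of $X_0$. The aim of this section is the following result.

\begin{theorem}\label{key}
Let $Z_0$ be nine points in almost general position. Let $X$ be the blow-up of $X_0$ at points $q_1,\dots,q_r\in\P^2\setminus Z_0$ satisfying one of the following conditions.
\begin{enumerate}
\item[(A)] $r=1$, and $q_1$ lies on no elliptic cycle.
\item[(B)] The $q_j$ lie on distinct elliptic cycles $\Theta_j\sim k_jF$, and the multiplicities $\mu_j=\mult_{q_j}\Theta_j$ satisfy $\sum k_j/\mu_j>1$. Moreover, no $\Theta_j$ of type $II$, $III$ or $IV$ has $k_j=\mu_j=1$.
\end{enumerate}
Then $X$ has a scalar-flat K\"ahler metric.
\end{theorem}

Let $E_j$ be the exceptional curve over $q_j$, so that $K=K_X=-F+\sum E_j$. In case (A), let $\Theta_1$ be the $ADE$ cycle through $q_1$, or $0$ if there is none, and put $\mu_1=\mult_{q_1}\Theta_1$. In both cases $\Theta_j'=\Theta_j-\mu_jE_j$ denotes the strict transform. An irreducible curve $R\subset X$ is called \emph{vertical} if $F\cdot R=0$, and \emph{horizontal} otherwise. The vertical curves are the $E_j$ and the strict transforms of null curves.

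\subsection{The K\"ahler class}
In case (A) put $\eps_1=3$. In case (B) choose rational numbers $\eps_j$ with
$$
0<\eps_j<3k_j/\mu_j,\qquad\sum\eps_j=3 .
$$
In case (B), let $\gamma_j$ be the log canonical threshold of $\Theta_j$, and call $j$ \emph{heavy} if $\gamma_j\mu_j<1$.

\begin{lemma}\label{heavy}
If $j$ is heavy, then $3k_j\gamma_j>\eps_j$, except in the following \emph{borderline case}: $r=1$, $\Theta_1$ has type $I_0^*$, $k_1=2$ and $\mu_1=1$.
\end{lemma}

\begin{proof}
Type $I_n$ is never heavy. For types $II$, $III$ and $IV$, heaviness forces $\mu_j=1$. Then $k_j\ge2$ by (B), so $3k_j\gamma_j\ge4$. For the remaining types, \eqref{degree} gives $3k_j\gamma_j\ge w\gamma_j\ge4$ unless the type is $I_0^*$. In that case $k_j\ge2$, $\mu_j=1$ and $3k_j\gamma_j=3k_j/2$. It remains to note that $\eps_j\le3$, with equality only if $r=1$.
\end{proof}

We now define
$$
A=H-\sum\eps_jE_j+\sum W_j+\lambda_0F ,
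$$
where $W_j$ is the pull-back of a rational combination of the components of $\Theta_j$, and $\lambda_0$ is an integer chosen below. For any such choice,
\begin{equation}\label{A}
A\cdot F=3,\qquad A\cdot E_j=\eps_j,\qquad K\cdot A=0 .
\end{equation}

In case (A), the cycle $\Theta_1$ is negative definite. We choose $W_1$ so that $A\cdot R=48$ for every component $R$ of $\Theta_1'$.

In case (B), the numbers $A\cdot R$ for $R\subset\Theta_j'$ can be prescribed freely, subject only to
\begin{equation}\label{total}
A\cdot\Theta_j'=3k_j-\mu_j\eps_j>0 .
\end{equation}
Among the components of $\Theta_j$ through $q_j$, take one with the largest coefficient, and let $G_j$ be its strict transform. We require $A\cdot R=\sigma$ for all components $R\ne G_j$ of $\Theta_j'$. Here $\sigma>0$ is rational and so small that $30\sigma<3k_j-\mu_j\eps_j$ for all $j$, and $30\sigma<3k_j\gamma_j-\eps_j$ for all heavy $j$ outside the borderline case. Then $A\cdot G_j>0$.

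On every other vertical curve, $A$ has the same degree as $H$, which is positive. So $A$ is positive on $F$ and on all vertical curves. By Zariski decomposition and the Hodge index theorem, a pseudo-effective class orthogonal to $F$ is a nonnegative combination of $F$ and vertical curves. Kleiman's criterion therefore shows that $A$ is ample once $\lambda_0$ is large. Fix such a $\lambda_0$, and fix $c_0>0$ with
\begin{equation}\label{c0}
A\cdot R\ge c_0\max(1,H\cdot R)\quad\text{for every curve }R\subset X.
\end{equation}

Our K\"ahler class is
$$
L=A+\lambda F
$$
for a large positive integer $\lambda$. It is ample, $K\cdot L=0$ and $F\cdot L=3$. In the next three lemmas we fix a path for $(X,L)$. A time $t$ is called \emph{terminal} if we are in the borderline case and $\Sigma_t$ contains all the components of $\Theta_1'$.

\subsection{Vertical curves}

\begin{lemma}\label{vertical}
There is $c\in(0,1]$, independent of $\lambda$ and of the path, with the following property. If $t$ is not terminal, and $\Sigma_t$ is nonempty and consists of vertical curves, then $f(t)\ge c$.
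\end{lemma}

\begin{proof}
Let $\mathcal V$ be a connected component of the union of all vertical curves, and let $\Sigma$ be the part of $\Sigma_t$ lying in $\mathcal V$. Suppose $\Sigma\ne\emptyset$. We shall find a log canonical divisor $D$ supported on $\mathcal V$, with positive part supported on $\Sigma$, such that
\begin{equation}\label{cert}
(K+D)\cdot R\le0\ \text{ for all }R\subset\Sigma,\qquad D\cdot A\ge c .
\end{equation}
The components $\mathcal V$ are disjoint and $D\cdot L=D\cdot A$. So the lemma follows by applying Lemma \ref{boundary} to the sum of these divisors.

For an effective divisor $B$, let $B_\Sigma$ be the part of $B$ supported on $\Sigma$. Note that $B_\Sigma\cdot R\le B\cdot R$ for $R\subset\Sigma$. Note also that a reduced normal crossing chain $D$ of smooth rational curves satisfies $(K+D)\cdot R\le0$ on each of its components.

If $\mathcal V$ contains no $E_j$, it is the support of a cycle $\Theta$ and $K$ has degree zero on its components. Then $D=\frac16\Theta_\Sigma$ works, with $D\cdot A\ge c_0/6$.

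From now on suppose that $\mathcal V$ contains $E=E_j$, and drop the index $j$. If $\Sigma=E$, take $D=E$. So we may assume that $\Sigma$ contains a component of $\Theta'$. Let $u>0$ be such that $u\Theta$ is log canonical on $X_0$ and $u\mu\le1$. Put
$$
D(u)=u\,\Theta'_\Sigma-(1-u\mu)E .
$$
Near $\mathcal V$, the divisor $K+u\Theta'-(1-u\mu)E$ is the pull-back of $K_{X_0}+u\Theta$. Hence $D(u)$ is log canonical and satisfies the first condition in \eqref{cert}. Moreover,
\begin{equation}\label{value}
D(u)\cdot A=u\,\Theta'_\Sigma\cdot A-(1-u\mu)\eps .
\end{equation}
We distinguish five cases.

\smallskip\noindent\emph{Case $1$. We are in case $(A)$.} Here $\mu\le12$, so we can take $u=1/12$. Then \eqref{value} is at least $4-3=1$.

\smallskip\noindent\emph{Case $2$. We are in case $(B)$ and $j$ is not heavy.} Take $u=1/\mu$. Then \eqref{value} is at least $c_0/\mu$.

\smallskip\noindent\emph{Case $3$. The index $j$ is heavy, $G\subset\Sigma$, and we are not in the borderline case.} Take $u=\gamma$. The components of $\Theta'$ outside $\Sigma$ contribute at most $30\sigma$ to \eqref{total}. Hence \eqref{value} is at least
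$$
\gamma(3k-\mu\eps-30\sigma)-(1-\gamma\mu)\eps\ge3k\gamma-\eps-30\sigma>0 .
$$

\smallskip\noindent\emph{Case $4$. The index $j$ is heavy and $G\not\subset\Sigma$.} Since $\mu<1/\gamma$, there are two possibilities for $q$. Either it is a smooth point of the support of $\Theta$, or it is a node on an arm of a cycle of type $III^*$ or $II^*$, with coefficients $(1,2)$ or $(2,3)$. In the second situation, $G$ is the curve through $q$ that is closer to the branch vertex.

Let $\Sigma'$ be the union of those connected components of $\Sigma$ that contain $E$ or a curve meeting $E$, and let $\Sigma''$ be the rest of $\Sigma$. As $G\not\subset\Sigma$, the curve $\Sigma'$ is empty or a normal crossing chain of smooth rational curves. On the components of $\Sigma''$, both $K$ and $\Theta'$ have degree zero. So $D=\Sigma'+\frac16\Theta'_{\Sigma''}$ works, with $D\cdot A\ge c_0/6$.

\smallskip\noindent\emph{Case $5$. We are in the borderline case and $G\subset\Sigma$.} Write $\Theta'=2C+G+R_1+R_2+R_3$. Here $C$ and the $R_i$ are $(-2)$-curves, $G$ is a $(-3)$-curve, and $E$ meets only $G$. Since $t$ is not terminal, one of $C,R_1,R_2,R_3$ is missing from $\Sigma$.

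If $C$ is missing, then $\Sigma$ is a disjoint union of chains, and we take $D=\Sigma$. Otherwise $\Sigma$ contains at most two of the $R_i$, and we take
$$
D=C+G+\tfrac12\sum_{R_i\subset\Sigma}R_i .
$$
Then $(K+D)\cdot C\le0$ and $(K+D)\cdot G=-1$, while $K+D$ has degree zero on $E$ and on each $R_i\subset\Sigma$. In both situations $D\cdot A\ge c_0$.

\smallskip
We have obtained finitely many positive lower bounds, none of which depends on $\lambda$. Let $c$ be the minimum of these and $1$.
\end{proof}

\subsection{Horizontal curves}
Let $t_0=\sup\{t:\overline N_t=0\}$. Suppose $t_0<\tau$, and for $t_0<t<\tau$ put
$$
s=s(t)=\frac{t-t_0}{\tau-t_0}.
$$
The divisors $\overline N_t$ increase and have bounded $L$-degree, so their classes converge as $t\to\tau$. Let $\overline N_\tau$ be the limit, taken coefficientwise; then $\overline P_\tau=L-\overline N_\tau$ is nef. Convexity gives
\begin{equation}\label{convex}
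\overline N_t\le s\,\overline N_\tau .
\end{equation}

\begin{lemma}\label{horizontal}
For all $t$ we have $f(t)\ge-3$. If $\Sigma_t$ contains a horizontal curve, then
$$
f(t)\ge(1-s)\sqrt{c_0\lambda}-9-3r .
$$
\end{lemma}

\begin{proof}
Since $F$ and $\overline P_t$ are nef,
\begin{equation}\label{KP}
K\cdot\overline P_t\ge-F\cdot\overline P_t\ge-F\cdot L=-3 .
\end{equation}
This proves the first claim.

Let $R\subset\Sigma_t$ be horizontal and let $R_0$ be its image in $X_0$. Put $e=F\cdot R\ge1$ and $d=\max(1,H\cdot R)$. Let $\nu$ be the largest multiplicity of a point of $R_0$. The Hodge index theorem for the classes $F,H,R_0$ gives $R_0^2\le\frac23ed$. By adjunction,
$$
\nu(\nu-1)\le2p_a(R_0)=R_0^2-e+2\le2ed ,
$$
so $\nu\le2\sqrt{ed}$. By \eqref{c0},
\begin{equation}\label{long}
L\cdot R\ge\lambda e+c_0d\ge2\sqrt{c_0\lambda ed}\ge\nu\sqrt{c_0\lambda}.
\end{equation}
Adjunction on $X$ gives $-R^2\le2+K\cdot R\le2+r\nu$.

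By \eqref{convex} we can write
$$
\overline P_t=(1-s)L+s\overline P_\tau+W,\qquad0\le W\le\overline N_\tau .
$$
Since $F\cdot\overline N_\tau\le F\cdot L=3$, the coefficient of $R$ in $W$ is at most $3$. Therefore
$$
R\cdot\overline P_t\ge(1-s)L\cdot R-3(2+r\nu).
$$
The divisor $R/\nu$ is log canonical. Lemma \ref{boundary}, \eqref{KP} and \eqref{long} now give
$$
f(t)\ge-3+\frac1\nu R\cdot\overline P_t\ge(1-s)\sqrt{c_0\lambda}-9-3r .\qedhere
$$
\end{proof}

\begin{lemma}\label{terminal}
If $t$ is terminal, then $f(t)\ge0$. If moreover $s\le1/(H\cdot L)$, then $f(t)\ge1$.
\end{lemma}

\begin{proof}
The divisor $\frac12\Theta_1'$ is log canonical, and $K+\frac12\Theta_1'\equiv\frac12E_1$. By Lemma \ref{boundary},
$$
f(t)\ge\tfrac12E_1\cdot\overline P_t\ge0 .
$$
The classes $H$ and $H-E_1$ are nef. So \eqref{convex} gives $E_1\cdot\overline N_t\le H\cdot\overline N_t\le s\,H\cdot L$. Since $E_1\cdot L=3$, the second claim follows.
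\end{proof}

\noindent\emph{The proof of Theorem \ref{key}.}
Let $c$ be as in Lemma \ref{vertical}. Choose $\lambda$ so large that $H\cdot L\ge1$ and
$$
\eta:=\frac{10+3r}{\sqrt{c_0\lambda}}\le\frac c8 .
$$
We verify \eqref{goal}. On $[0,t_0)$ we have $f\ge\alpha N_t\cdot P_t$ by Lemma \ref{exceptional}. Since $N_t\cdot P_t\le L^2$, it suffices to prove that
\begin{equation}\label{tail}
\int_{t_0}^\tau f(t)\,dt\ge\frac{c}{2\,H\cdot L}\,(\tau-t_0).
\end{equation}

Suppose first that no time is terminal. By Lemmas \ref{vertical} and \ref{horizontal}, $f\ge c$ when $0<s\le1-\eta$, and $f\ge-3$ everywhere. Hence
$$
\int_{t_0}^\tau f\,dt\ge\big(c(1-\eta)-3\eta\big)(\tau-t_0)\ge\frac c2(\tau-t_0).
$$

In general, let $t_1\ge t_0$ be the infimum of the terminal times. Every $t>t_1$ is terminal. The preceding estimate, applied to the path restricted to $[0,t_1)$, gives $\int_{t_0}^{t_1}f\ge\frac c2(t_1-t_0)$. On $(t_1,\tau)$ we have $f\ge0$ by Lemma \ref{terminal}, and $f\ge1$ as long as $t\le t_0+(\tau-t_0)/(H\cdot L)$. This proves \eqref{tail}.

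Thus \eqref{goal} holds with $\delta=\min\{\alpha,\ c/(2(H\cdot L)L^2)\}$. The theorem follows from Proposition \ref{sufficient}.
\qed

\section{Classification of blow-ups of the plane with scalar-flat K\"ahler metrics}\label{class}

\subsection{Sets containing nine points in almost general position}
Let $Z_0\subset Z$ be nine such points. For an elliptic cycle $\Theta$ on $X_0$ that contains a point of $Z\setminus Z_0$, let $\mu(\Theta)$ be the smallest multiplicity of $\Theta$ at such a point. Define
$$
\varrho(Z,Z_0)=\sum_\Theta\frac{k(\Theta)}{\mu(\Theta)},
$$
where the sum runs over these cycles. If some point of $Z\setminus Z_0$ lies on no elliptic cycle, we put $\varrho(Z,Z_0)=+\infty$ instead.

\begin{theorem}\label{criterion}
If $\varrho(Z,Z_0)\le1$, then $-K_{X_Z}$ is pseudo-effective. If $\varrho(Z,Z_0)>1$, then $X_Z$ has a scalar-flat K\"ahler metric.
\end{theorem}

\begin{proof}
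Suppose $\varrho\le1$. The divisor $\sum\Theta/\mu(\Theta)\equiv\varrho F$ has multiplicity at least one at every point of $Z\setminus Z_0$. So $-K_{X_Z}$ is the sum of an effective class and the nef class $(1-\varrho)F$.

Suppose $\varrho>1$. Then $Z$ lies on no cubic. Indeed, a cubic through $Z$ would give an elliptic cycle with $k=1$ containing all of $Z\setminus Z_0$. By Theorem \ref{KLP}, it suffices to find a subset of $Z$ to which Theorem \ref{key} applies.

If $\varrho=+\infty$, some point satisfies (A). Otherwise, choose on each cycle a point where the multiplicity is $\mu(\Theta)$. These points satisfy (B), unless some $q\in Z\setminus Z_0$ is a smooth point of a cycle $\Theta\sim F$ of type $II$, $III$ or $IV$.

In this last situation we change $Z_0$. The cycle $\Theta$ contains no $E_p$, and $\Theta\cdot E_p=1$ for $p\in Z_0$. So it maps isomorphically to a reduced plane cubic $\Gamma$, and $Z_0$ lies in the smooth locus of $\Gamma$. Each component of $\Gamma$ of degree $d$ contains $3d$ points of $Z_0$. Choose $p\in Z_0$ on the same component as $q$, and put $Z_0'=(Z_0\setminus\{p\})\cup\{q\}$. On $X_{Z_0'}$, the strict transform of $\Gamma$ is again anticanonical and has degree zero on each of its components. Hence $Z_0'$ is in almost general position.

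The normal bundles of the two strict transforms of $\Gamma$ lie in $\Pic^0(\Gamma)\cong(\C,+)$. They differ by $\sO_\Gamma(p-q)$, which is nontrivial. So one of them has infinite order, and we may assume that it is the one belonging to $Z_0$. Then $\Theta$ is the only elliptic cycle on $X_0$. Indeed, another one would be a member of some $|k\Theta|$ disjoint from $\Theta$, and would trivialize the $k$-th power of the normal bundle. Since $Z\not\subset\Gamma$, some point of $Z$ now satisfies (A).
\end{proof}

\noindent\emph{The proof of Theorem \ref{main1}.}
Clearly (1) implies (2). Statements (2), (3) and (4) are equivalent by Theorem \ref{WY} and the definition of $\widehat\alpha$. If (3) holds, then $\varrho>1$ by the first part of Theorem \ref{criterion}, and (1) follows from the second part.
\qed

\subsection{Ten points}

\begin{proposition}\label{ten}
If $|Z|=10$ and $-K_{X_Z}$ is not pseudo-effective, then some nine points of $Z$ are in almost general position.
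\end{proposition}

\begin{proof}
Suppose not. For each $p\in Z$, the set $Z\setminus\{p\}$ then has four points on a line, or seven on an irreducible conic, or lies on an irreducible cubic singular at one of its points. Let $R_p\subset X_Z$ be the strict transform of such a curve. It is a smooth rational curve of degree at most $3$ with $R_p^2\le-3$. If the plane curve passes through $p$, then $R_p^2\le-4$.

A class with nonnegative square and nonnegative degree is pseudo-effective. So there is no effective $\Q$-divisor $B$ of degree at most $3$ with $(K+B)^2\ge0$. Let $R,R',R''$ be distinct curves among the $R_p$. Using $K^2=-1$, we draw three conclusions.
\begin{enumerate}
\item If $R^2=-n$, then $(K+\frac12R)^2=\frac34n-3$. Hence $n=3$, and the image of $R_p$ does not contain $p$.
\item We have $(K+\frac12R+\frac12R')^2=\frac12(R\cdot R'-1)$. Hence $R$ and $R'$ are disjoint.
\item It follows that $(K+\frac13(R+R'+R''))^2=0$. Hence there are at most two distinct curves $R_p$.
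\end{enumerate}
Two plane curves whose strict transforms are disjoint meet at a point of $Z$. So some $p\in Z$ lies on the images of all our curves. This contradicts (1).
\end{proof}

\noindent\emph{The proof of Theorem \ref{main2}.}
If $\widehat\alpha(Z)\le3$, there is no scalar-flat metric by Theorem \ref{WY}. If $\widehat\alpha(Z)>3$, apply Proposition \ref{ten} and Theorem \ref{main1}.
\qed

\smallskip
\noindent For $|Z|\le9$ the set $Z$ lies on a cubic, so all four statements of Theorem \ref{main1} are false.

\subsection{Many points}

\begin{lemma}\label{bad}
Let $S$ be a set of at most eight points in almost general position. Then $X_S$ has at most eight $(-2)$-curves, each of degree at most $3$. Outside the images of these curves, there are at most $12$ points $q\notin S$ such that $S\cup\{q\}$ is not in almost general position.
\end{lemma}

\begin{proof}
The surface $X_S$ is a weak del Pezzo surface, so its $(-2)$-curves are linearly independent in $K^\perp$. Hence there are at most eight of them. Since $h^0(-K)\ge2$, an anticanonical divisor passes through any given point. So each $(-2)$-curve is a component of such a divisor and has degree at most $3$.

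Suppose that $S\cup\{q\}$ is not in almost general position. Then $\mult_qR>-K\cdot R$ for some irreducible curve $R\subset X_S$. This curve is a component of every anticanonical divisor through $q$, so its degree is at most $3$. If $K\cdot R=0$, it is a $(-2)$-curve. Otherwise it is singular at $q$. In that case it is an irreducible anticanonical curve with a double point at $q$, and $9-|S|=-K\cdot R=1$. Thus $q$ is the singular point of an irreducible member of the anticanonical pencil. The associated elliptic surface has Euler number $12$, so there are at most $12$ such members.
\end{proof}

\begin{proposition}\label{many}
If $|Z|\ge550$ and $Z$ lies on no cubic, then some nine points of $Z$ are in almost general position.
\end{proposition}

\begin{proof}
Let $S\subset Z$ be a maximal subset in almost general position, and suppose $|S|\le8$. By Lemma \ref{bad}, all but at most $20$ points of $Z$ lie on at most eight irreducible curves of degree at most $3$. So one of these curves, say $C$ of degree $d$, contains at least $66$ points of $Z$.

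If $d=3$, any nine smooth points of $C$ are in almost general position. If $d=2$, the set $Z\setminus C$ lies on no line, and we start with three of its points. If $d=1$, the set $Z\setminus C$ lies on no conic, and we start with six of its points that lie on no conic. In both of these cases the starting set is in almost general position.

We now add $3d$ points of $Z\cap C$, one at a time. Before each step, $C$ contains fewer than $3d$ of the chosen points, so its strict transform is not a $(-2)$-curve. By Lemma \ref{bad} and B\'ezout's theorem, at most $8\cdot6+12$ points of $C$ are forbidden. At most $5$ have already been chosen. Since $48+12+5<66$, each step is possible, and we end with nine points in almost general position.
\end{proof}

\noindent\emph{The proof of Theorem \ref{main3}.}
In case (1) we have $\widehat\alpha(Z)\le3$. In case (2), let $\ell$ be the line and $\ell_1,\dots,\ell_4$ the sides of the quadrilateral. The divisor $\ell+\frac12\sum\ell_i$ has degree $3$ and multiplicity at least one along $Z$, so again $\widehat\alpha(Z)\le3$. By Theorem \ref{WY}, $X_Z$ has no scalar-flat Hermitian metric in either case.

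Conversely, suppose that $Z$ lies on no cubic and that $X_Z$ has no scalar-flat K\"ahler metric. We show that (2) holds. Choose $Z_0\subset Z$ by Proposition \ref{many}. By Theorem \ref{criterion}, $\varrho(Z,Z_0)\le1$.

Every cycle in the sum defining $\varrho$ has $\mu(\Theta)\ge2$. Otherwise it would have $k=1$ and be the only cycle in the sum, and $Z$ would lie on a cubic.

Each term of the sum is at least $1/3$. For reduced cycles this holds because $\mu\le3$. For types $I_n^*,IV^*,III^*,II^*$ we have $\mu\le4,5,7,11$ respectively, while $k\ge2,4,6,10$ by \eqref{degree}. Hence at most three cycles occur. The support of each has at most nine singular points.

Since $|Z|>36$, some point of $Z\setminus Z_0$ is a smooth point of the support of one of these cycles $\Theta$. The component through this point has coefficient $b\ge\mu(\Theta)$. Now $\mu(\Theta)\ge2$, and $\mu(\Theta)\ge k(\Theta)$ because $\varrho\le1$. So $\Theta$ is not reduced, and \eqref{degree} gives
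$$
w\le3k\le3\mu(\Theta)\le3b .
$$
By the table in Section \ref{nine}, this forces type $I_0^*$ with $k=\mu(\Theta)=2$. Moreover equality holds in \eqref{degree}, so all five components have degree one. The image of $\Theta$ in $\P^2$ is therefore $2\ell+\ell_1+\dots+\ell_4$ for five distinct lines.

This cycle contributes $1$ to $\varrho$, so it contains all of $Z\setminus Z_0$. As $\mu(\Theta)=2$ and the strict transforms of the $\ell_i$ are disjoint, $Z\setminus Z_0\subset\ell$. The plane curve $2\ell+\sum\ell_i$ has multiplicity exactly $\Theta\cdot E_p=2$ at each $p\in Z_0$. So each such point lies on $\ell$ or on exactly two of the $\ell_i$. Any two of the $\ell_i$ meet at a point of $Z_0$, so no three of them are concurrent. Thus (2) holds.
\qed

\section{Examples}\label{exs}

Theorem \ref{criterion} applies to very special configurations.

\begin{example}
Let $\Gamma$ be any reduced plane cubic, for instance three concurrent lines. Suppose that $Z$ contains at least ten smooth points of $\Gamma$, with at least $3d$ of them on each component of degree $d$. Suppose also that $Z\not\subset\Gamma$. Choose $Z_0\subset Z$ to consist of $3d$ smooth points on each component. Then $\Gamma$ contributes $1$ to $\varrho(Z,Z_0)$, and a point off $\Gamma$ makes $\varrho(Z,Z_0)>1$. Hence $X_Z$ has a scalar-flat K\"ahler metric, wherever that point lies.
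\end{example}

\begin{example}
Let $Z_0$ be the base locus of the pencil spanned by $x^3-y^3$ and $y^3-z^3$. Let $Z$ be the union of $Z_0$ and the three coordinate points; this is the dual Hesse configuration. The coordinate points are the triple points of three members of type $IV$, so
$$
\varrho(Z,Z_0)=\tfrac13+\tfrac13+\tfrac13=1 .
$$
Thus $X_Z$ has no scalar-flat Hermitian metric. A thirteenth point either lies on a new member of the pencil or lowers one of the multiplicities from $3$ to $1$. Hence $X_{Z\cup\{q\}}$ has a scalar-flat K\"ahler metric for \emph{every} $q\in\P^2\setminus Z$.
\end{example}

\begin{example}\label{open}
Let $Z$ consist of the ten intersection points of five general lines and one further point. Deleting two points leaves at least one of the lines with four points. So no nine points of $Z$ are in almost general position, and our theorems do not decide whether $X_Z$ has a scalar-flat K\"ahler metric.
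\end{example}

\end{document}
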